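\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathrm G}
\newcommand{\K}{\mathrm K}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\A}{\mathrm A}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Infinite sequences of steady generalized Ricci solitons]{Infinite sequences of steady generalized Ricci solitons with fixed torsion class}
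\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the homogeneous Bismut Ricci flat spaces $(\G\times\G)/\K$ as building blocks, we construct infinite sequences of compact steady generalized Ricci solitons sharing the same manifold, group action and torsion class. For every $m\geq4$, the Bismut flat structure of $\Spin(m)$ is the first term of such a sequence. For $m\geq 6$, this sequence contains all solitons invariant under $\Spin(m-1)\times\Spin(m-1)$. Further sequences exist on $S^3\times(\G\times\G)/\K$ for every symmetric pair of compact type. We also obtain sequences with bounded energy, diameter and volume whose curvature blows up.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ and a closed $3$-form $H$ on a manifold $\N$ determine the \emph{Bismut connection}
\[
g(\nabla_XY,Z)=g(\nabla^g_XY,Z)+\tfrac12H(X,Y,Z).
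\]
The triple $(g,H,f)$, with $f\in C^\infty(\N)$, is a \emph{steady generalized Ricci soliton} (a \emph{soliton} for short) if $\Ric^\nabla+\nabla df=0$, that is,
\begin{equation}\label{sol}
\Ric_g+\nabla^gdf=\tfrac14H^2,\qquad \delta_g(e^{-f}H)=0,
\end{equation}
where $H^2(X,Y)=g(\imath_XH,\imath_YH)$. When the potential $f$ is constant, $(g,H)$ is a \emph{Bismut Ricci flat} (BRF) pair.

The generalized Ricci flow preserves the \emph{torsion class} $[H]\in H^3(\N,\R)$. If $\N$ is compact, it is the gradient flow, modulo diffeomorphisms, of the \emph{energy} $\lambda(g,H)$, defined as the lowest eigenvalue of $-4\Delta+\mathrm{Scal}_g-\frac1{12}|H|^2$. The critical points of $\lambda$ in a given torsion class are the solitons, see \cite{OSW,FS}. On a compact soliton $e^{-f/2}$ is a first eigenfunction, so $(g,H)$ determines $f$ up to a constant, and
\begin{equation}\label{lam}
\lambda(g,H)=\Delta f-|df|^2+\tfrac16|H|^2 .
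\end{equation}
If solitons are to serve as canonical geometries for the pair $(\N,[H])$, one needs to know how many of them a torsion class contains, and whether they form a compact set.

The basic example is a compact Lie group with a bi-invariant metric and its Cartan $3$-form, whose Bismut connection is flat. Non-flat homogeneous BRF pairs were found by Podest\`a and Raffero, first in dimension five \cite{PR1} and then on $\M=(\G\times\G)/\K_{\rm diag}$ for every inner symmetric pair $(\G,\K)$ of compact type \cite{PR2}. Lauret and Will \cite{LW} extended this to a much larger class of homogeneous spaces. We denote the BRF pair of $\M$ by $(\overline g,\overline H)$, whether or not the involution is inner.

Compact solitons with non-constant potential have mostly been obtained from Hermitian geometry. They include those on Hopf surfaces and on $S^3$ \cite{St1,SU}, and the Bismut Hermitian-Einstein threefolds of \cite{ALL,PR3}. On Lie groups the available evidence points to rigidity. The pluriclosed flow on a Bismut flat manifold converges to a Bismut flat metric under a cohomological condition on the initial torsion \cite{GJS}, and the solitons on $S^3=\Spin(3)$ are conjectured to form a single connected family \cite{St2}, along which $\lambda$ is constant once $[H]$ is fixed.

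The aim of this paper is to show that finiteness and compactness both fail, and that this happens already in the Cartan class of every higher spin group. We denote by $(g_{\rm bi},H_{\rm bi})$ the Bismut flat pair on $\Spin(n+1)$ induced by the inner product $-\frac12\tr(XY)$ on $\mathfrak{so}(n+1)$. The group $\Spin(n)\times\Spin(n)$ acts on $\Spin(n+1)$ by left and right translations. This action has cohomogeneity one, with principal orbit
\[
\M_n\coloneqq(\Spin(n)\times\Spin(n))/\Spin(n-1)_{\rm diag}.
\]

\begin{mtheorem}\
\begin{enumerate}[1)]
\item\label{M1} Let $n\geq3$. For every odd $j\geq1$, the group $\Spin(n+1)$ carries a $\Spin(n)\times\Spin(n)$-invariant soliton $(g_j,H_j,f_j)$ with $[H_j]=[H_{\rm bi}]$. The first one is $(g_{\rm bi},H_{\rm bi})$, all the others have non-constant potential, and the energies $\lambda(g_j,H_j)$ decrease strictly to
\[
\Lambda_n\coloneqq\tfrac16(n-1)(n-2)(n+3).
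\]
If $n\geq5$, every $\Spin(n)\times\Spin(n)$-invariant soliton on $\Spin(n+1)$ is one of these, up to equivariant diffeomorphisms, scaling and the sign of $H$.
\item\label{M2} Let $(\G,\K)$ be any symmetric pair with $\G$ compact, connected and semisimple. Then every class $k_1[H_{\rm bi}]+k_2[\overline H]$ on $S^3\times\M$, with $k_1k_2\neq0$, contains infinitely many cohomogeneity one solitons with pairwise distinct energies.
\item\label{M3} For $n=3,4,5$, the manifold $\Spin(n+1)\times\M_n$ carries a sequence of cohomogeneity one solitons in one torsion class whose energies, diameters and volumes stay between positive constants, while their curvatures are unbounded.
\end{enumerate}
\end{mtheorem}

Since $\lambda$ is constant along smooth families of solitons in a given class, no two terms of the sequences in \ref{M1}) and \ref{M2}) can be deformed into each other. The case $n=3$ of \ref{M1}) has the following consequence.

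\begin{corollary*}
For every compact, simply connected simple Lie group $\A$, the group $\A\times\SU(2)$ carries infinitely many solitons with the same torsion class and pairwise distinct energies.
\end{corollary*}

A manifold may also carry infinitely many solitons because it is homogeneous in infinitely many ways, as happens for $S^3\times S^2$ in \cite{PR1}. In our sequences the group action is fixed. They are thus the counterpart of B\"ohm's Einstein metrics on $S^5,\dots,S^9$ \cite{Bo}, and the proof of \ref{M3}) uses his idea of spiralling around a cone. The sequences in \ref{M1}) and \ref{M2}) have a different origin, which imposes no bound on the dimension. They develop a long neck, along which an unstable mode of $(\overline g,\overline H)$ oscillates. This resembles the Bartnik--McKinnon solutions of the Einstein--Yang--Mills equations \cite{BM}.

Our ansatz has precedents in the physics literature. It is based on a current--current deformation of the kind studied in \cite{GS}, and the idea of letting such a coupling depend on an extra coordinate appears in \cite{ASS}. For $n=3$ it is a special case of the ansatz of Gubser, Tseytlin and Volkov \cite{GTV}, who numerically found non-compact solutions attracted by a cylinder over $\M_3$. We are not aware of earlier existence or classification results for the compact sequences above.

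The Main Theorem is proved in Section \ref{Proof}. We reduce \eqref{sol} to a system of damped oscillators. In the case of one oscillator, the system becomes a planar vector field which rotates monotonically with the energy, and this gives both existence and uniqueness for each $j$. A Bochner argument then shows that every invariant soliton fits the ansatz. Parts \ref{M2}) and \ref{M3}) follow by shooting with two parameters.

In Section \ref{Rem} we prove the Corollary and describe the first sequence more closely.

\begin{proposition}\label{Geo}
The solitons in part \ref{M1}) of the Main Theorem satisfy
\[
\lambda(g_j,H_j)=\Lambda_n+4(n-2)j^{-2}+O(j^{-3}\log j).
\]
Their curvatures are uniformly bounded and their diameters tend to infinity. Moreover,
\begin{enumerate}[1)]
\item based on the middle orbit, they converge to the BRF cylinder $\R\times\M_n$;
\item based on a singular orbit, they converge to a complete soliton on $\Spin(n)\times\R^n$ which is asymptotic to this cylinder.
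\end{enumerate}
\end{proposition}

\noindent{\bf Notation.} Gothic letters stand for Lie algebras, $B$ is the Killing form, and $\widehat X$ is the vector field generated by an element $X$ of the Lie algebra of a transformation group. Unless otherwise stated, norms are full tensor norms, so that $|H|^2=\tr H^2$. Potentials are considered up to additive constants.

\section{Proof of the Main Theorem}\label{Proof}
The first three subsections are common to all parts of the theorem. The remaining ones deal with the individual statements.

\subsection{A deformation of the homogeneous BRF pair}
Let $\G$ be a compact connected Lie group with an involution $\sigma\neq\mathrm{Id}$, let $\K$ be an open subgroup of $\G^\sigma$, and write $\fg=\fk\oplus\fq$ for the eigenspace decomposition. Put $q\coloneqq\dim\fq$. We fix an inner product $\la\cdot,\cdot\ra$ on $\fg$, invariant under $\Ad$ and $\sigma$, such that
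\[
-\textstyle\sum_\alpha\ad(z_\alpha)^2|_\fq=c\,\mathrm{Id}
\]
for an orthonormal basis $(z_\alpha)$ of $\fk$ and a constant $c\geq 0$. Equivalently, $-B=2c\la\cdot,\cdot\ra$ on $\fq$. We need two cases:
\begin{enumerate}[$\bullet$]
\item $\G$ is semisimple and $\la\cdot,\cdot\ra=-\frac1{2c}B$, where $c>0$ is arbitrary and $q\geq2$;
\item $(\G,\K)=(\Spin(n),\Spin(n-1))$, $n\geq2$, and $\la X,Y\ra=-\frac12\tr(XY)$, where $q=n-1$ and $c=n-2$.
\end{enumerate}

Let $\mu=a+e$ and $\tilde\mu=\tilde a+\tilde e$ be the left Maurer--Cartan forms of the two factors of $\G\times\G$, split according to $\fk\oplus\fq$. Set $\eta=a-\tilde a$ and $e_\pm=(e\pm\tilde e)/\sqrt2$. For $\fg$-valued $1$-forms we write $\{\alpha,\beta,\gamma\}=\sum C_{ijk}\,\alpha^i\wedge\beta^j\wedge\gamma^k$, where $C_{ijk}$ are the structure constants in an orthonormal basis. This expression is symmetric in its three arguments.

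Given a function $\theta:I\to(0,\pi)$ of a real variable $r$, we put
\[
w=\cos\theta,\qquad s=\log\tan(\theta/2),
\]
so that $w=-\tanh s$, $\sinh s=-\cot\theta$ and $s'=\theta'/\sin\theta$. We define
\begin{equation}\label{ans}
\begin{split}
g_w&=|\mu|^2+|\tilde\mu|^2-2\la a,\tilde a\ra-2w\la e,\tilde e\ra,\\
H_w&=\tfrac16\{\mu,\mu,\mu\}-\tfrac16\{\tilde\mu,\tilde\mu,\tilde\mu\}+d\beta_w,\qquad \beta_w=\la a\wedge\tilde a\ra+w\la e\wedge\tilde e\ra .
\end{split}
\end{equation}
Let $\nu_\pm=\sqrt{1\mp w}\,e_\pm$. The equations $da=-\frac12[a,a]-\frac12[e,e]$ and $de=-[a,e]$ give
\begin{equation}\label{on}
\begin{split}
g_w&=|\eta|^2+|\nu_+|^2+|\nu_-|^2,\\
H_w&=\tfrac16\{\eta,\eta,\eta\}+\tfrac12\{\eta,\nu_+,\nu_+\}+\tfrac12\{\eta,\nu_-,\nu_-\}+\theta'dr\wedge\la\nu_+\wedge\nu_-\ra .
\end{split}
\end{equation}
Thus $dr^2+g_w$ and the closed form $H_w$ descend to invariant tensors on $I\times\M$. The pair $(g_0,H_0)$ given by $w\equiv0$ is the average of the pull-backs of the bi-invariant pair of $\G$ under $(x,y)\mapsto xy^{-1}$ and $(x,y)\mapsto x\sigma(y)^{-1}$. For $\la\cdot,\cdot\ra=-2B$ it is the pair $(\overline g,\overline H)$ of \cite{PR2}.

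\begin{lemma}\label{Hdet}
With respect to $dr^2+g_w$, the form $H_w$ is the only $3$-form satisfying $\imath_{\widehat X}H=d\widehat X^\flat$ for $X\in\fg\oplus0$ and $\imath_{\widehat X}H=-d\widehat X^\flat$ for $X\in0\oplus\fg$.
\end{lemma}
\begin{proof}
Let $X\in\fg\oplus0$ and $x=\mu(\widehat X)$. From $dx=-[\mu,x]$ we get $d\la x,\mu\ra=\frac12\{x,\mu,\mu\}$. Moreover $\widehat X^\flat=\la x,\mu\ra-\imath_{\widehat X}\beta_w$, and $\imath_{\widehat X}d\beta_w=-d\imath_{\widehat X}\beta_w$ by invariance. This gives the first identity, and the second follows by exchanging the factors. Uniqueness holds because the fields $\widehat X$ span a hyperplane at each point.
\end{proof}

Let $\zeta\in\mathfrak{so}(n+1)$ be the unit generator of the rotations in the last two coordinates. The map
\[
\Phi:(0,\pi)\times\M_n\to\Spin(n+1),\qquad\Phi(\theta,[x,y])=x\exp(\theta\zeta)y^{-1},
\]
is a diffeomorphism onto the union of the principal orbits. The $\fg$-component of $\Ad(\exp\theta\zeta)|_\fg$ is the identity on $\fk$ and $\cos\theta$ on $\fq$, and the Cartan form satisfies the identities of Lemma \ref{Hdet}. Therefore
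\begin{equation}\label{bi}
\Phi^*(g_{\rm bi},H_{\rm bi})=(d\theta^2+g_{\cos\theta},\,H_{\cos\theta}).
\end{equation}

\subsection{The soliton equations}
From now on we allow a product of two pairs as above. Each factor has its own constants $q_i,c_i$ and functions $\theta_i,w_i,s_i$, and the second factor may be absent. We consider
\[
g=dr^2+\textstyle\sum_ig_{w_i},\qquad H=\sum_iH_{w_i},\qquad f=f(r),
\]
and we put $W=e^{-f}\prod_i\sin^{q_i}\theta_i$ and $\xi=W'/W$. Let $\lambda_0$ be the constant value of $\frac16|H|^2$ when all the $w_i$ vanish.

\begin{proposition}\label{ODE}
The triple $(g,H,f)$ is a soliton if and only if
\begin{equation}\label{S}
s_i''+\xi s_i'+c_i\sinh s_i\cosh s_i=0,\qquad \xi'=-\textstyle\sum_iq_is_i'^2 .
\end{equation}
In this case the quantity
\begin{equation}\label{eps}
\ep\coloneqq\textstyle\sum_iq_i\left(s_i'^2+c_i\sinh^2s_i\right)-\xi^2
\end{equation}
is constant, and
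\begin{equation}\label{en}
\Delta f-|df|^2=\ep-\textstyle\sum_iq_i\theta_i'^2,\qquad\frac16|H|^2=\lambda_0+\sum_iq_i\theta_i'^2 .
\end{equation}
\end{proposition}
\begin{proof}
The tangent space of $\M$ at the base point is $\fp\oplus\fq_+\oplus\fq_-$, where $\fp=\{(u,-u)\mid u\in\fk\}$ and $\fq_\pm=\{(v,\pm v)\mid v\in\fq\}$. The maps $(x,y)\mapsto(\sigma x,\sigma y)$ and $(x,y)\mapsto(y,x)$ induce isometries. The first preserves $H$ and the second reverses it. They act on $\partial_r,\fp,\fq_+,\fq_-$ by four different characters, so the first equation in \eqref{sol} has no mixed components. Its tangential part can be checked on each factor separately, and we drop the index $i$ while doing so.

Relative to the product inner product on $\fg\oplus\fg$, the metric $g_w$ has eigenvalues $2$, $1-w$, $1+w$ on $\fp,\fq_+,\fq_-$. The bracket of two of these summands lies in the third, and the bracket of a summand with itself lies in $\fk_{\rm diag}$. Let $X$ belong to the summand with eigenvalue $x$, and let $y,z$ be the other two eigenvalues. The usual formula \cite[7.38]{Be} becomes
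\[
\Ric_{g_w}(X,X)=-\tfrac12B(X,X)+\frac{x^2-y^2-z^2}{2yz}\sum_{k,l}\la[X,Y_k],Z_l\ra^2,
\]
where $(Y_k)$ and $(Z_l)$ are $\la\cdot,\cdot\ra$-orthonormal bases of the other two summands. The fraction equals $1$ on $\fp$ and $-1$ on $\fq_\pm$. For $u\in\fk$ put $b_\fk(u)=-\tr(\ad u|_\fk)^2$ and $b_\fq(u)=-\tr(\ad u|_\fq)^2$. Using also \eqref{on}, we find
\[
\begin{split}
\Ric_{g_w}&=\tfrac14b_\fk(\eta)+\tfrac12b_\fq(\eta)+\frac{c\,|\nu_+|^2}{2(1-w)}+\frac{c\,|\nu_-|^2}{2(1+w)},\\
\tfrac14H_w^2&=\tfrac14b_\fk(\eta)+\tfrac12b_\fq(\eta)+\tfrac12(c+\theta'^2)\left(|\nu_+|^2+|\nu_-|^2\right)+\tfrac12q\,\theta'^2dr^2 .
\end{split}
\]

The shape operator $L$ of the slices vanishes on $\fp$ and equals $L_\pm=\frac12(w\pm1)s'$ on $\fq_\pm$. Hence $L_\pm'=\frac12(w\pm1)s''-\frac12\theta'^2$ and $\xi=\tr L-f'$. The endomorphism $\Ric_g+\nabla^gdf$ equals $\Ric_{g_w}-L'-\xi L$ on the slices and $-\xi'-\tr L^2$ on $\partial_r$. So the equation holds identically on $\fp$, while on $\fq_\pm$ it reads
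\[
\frac{w\pm1}2\left(\frac{cw}{1-w^2}-s''-\xi s'\right)=0 .
\]
This is the first equation in \eqref{S}. Each factor contributes $\frac12q(1+w^2)s'^2$ to $\tr L^2$, and $\theta'^2=(1-w^2)s'^2$. So the radial component is the second equation in \eqref{S}.

The form $\delta_g(e^{-f}H)$ has the same symmetries as $H$. It is therefore enough to test it against the $2$-forms $dr\wedge\la u,\eta\ra$ and $\la e_+\wedge Se_-\ra$, where $u(r)\in\fk$ and $S(r)\in\mathrm{End}(\fq)$ are $\K$-invariant and compactly supported. The differential of the first is $dr\wedge\la u,[e_+,e_-]\ra$, which is orthogonal to $H$ because $\ad u$ is skew. The differential of the second is
\[
dr\wedge\la e_+\wedge S'e_-\ra+\tfrac12\{\eta,e_+,S^te_+\}-\tfrac12\{\eta,e_-,Se_-\}.
\]
Denoting by $S_i$ the diagonal blocks of $S$, its inner product with $H$ is a constant multiple of
\[
\sum_i\Big(s_i'\tr S_i'+\frac{c_iw_i}{1-w_i^2}\tr S_i\Big).
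\]
The integral of this function against $W\,dr$ vanishes by the first equation in \eqref{S}.

Finally, differentiating \eqref{eps} shows that $\ep$ is constant. The identities \eqref{en} follow from \eqref{on} and from $\Delta f-|df|^2=f''+\xi f'$, where $f'=\sum_iq_iw_is_i'-\xi$.
\end{proof}

\subsection{Smooth extension across the singular orbits}
We now let the first factor be $(\Spin(n),\Spin(n-1))$ with $n\geq2$, so that $c_1=q_1-1$.

\begin{lemma}\label{cap}
For all $b,\ep\in\R$ there is a solution of \eqref{S} and \eqref{eps} for small $r>0$, depending analytically on $(b,\ep)$, such that $\theta_1$ extends to an odd analytic function, $s_2$ and $f$ extend to even analytic functions, and
\[
\theta_1'(0)=1,\qquad s_2(0)=-b.
\]
Along it, $\xi$ decreases strictly from $+\infty$. If $\ep>0$, then $\xi$ vanishes at a point $r_*$ which depends continuously on $(b,\ep)$. If $\ep=0$, the solution exists for all $r>0$ and $\xi$ decreases to $0$.
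\end{lemma}
\begin{proof}
Put $\rho=2e^{s_1}=2\tan(\theta_1/2)$, $z=\rho^2$, $v=\rho'$, $y=\rho s_2'$ and $\Xi=\rho\xi$. We define $\Xi>0$ by \eqref{eps}, namely
\[
\Xi^2=q_1\left(v^2+c_1(1-z/4)^2\right)+q_2y^2+z\left(q_2c_2\sinh^2s_2-\ep\right).
\]
The equation for $\xi'$ then follows from those for the $s_i$, which become
\[
\begin{gathered}
2vz\frac{dv}{dz}=v^2-v\Xi+c_1\Big(1-\frac{z^2}{16}\Big),\qquad 2vz\frac{ds_2}{dz}=y,\\
2vz\frac{dy}{dz}=y(v-\Xi)-zc_2\sinh s_2\cosh s_2 .
\end{gathered}
\]
This is an analytic system $z\,dY/dz=F(z,Y)$ for $Y=(v,s_2,y)$. At $z=0$ and $Y=(1,-b,0)$ we have $\Xi=q_1$ and $F=0$, and the eigenvalues of $\partial_YF$ are $0$ and $(1-q_1)/2$. As none of them is a positive integer, the Briot--Bouquet theorem gives a unique analytic solution with this initial value, and it is analytic in the parameters. Solving $\rho'=v(\rho^2)$ with $\rho(0)=0$, we obtain an odd function $\rho$. Then $f'=\sum_iq_iw_is_i'-\xi$ is odd, and its poles at $r=0$ cancel.

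The solution is not stationary, so $\xi$ decreases strictly. Away from $r=0$, and as long as $\xi\geq0$, equation \eqref{eps} bounds $s_i'$ and $c_i\sinh^2s_i$, so the solution can be continued. Suppose that $\xi>0$ for all $r$. Then $\xi$ is constant on the $\omega$-limit set of $(s_i',\sqrt{c_i}\sinh s_i,\xi)$. By \eqref{S}, both $s_i'$ and $c_i\sinh s_i$ vanish on this set, whence $\xi^2+\ep=0$ there. This is impossible if $\ep>0$, and $r_*$ is continuous because $\xi$ is strictly monotone. If $\ep=0$, a zero of $\xi$ would make the solution stationary, so $\xi>0$ and $\xi\to0$.
\end{proof}

\begin{lemma}\label{close}
Let $\ep>0$, and assume that $s_1(r_*)=0$ and $s_2(r_*)s_2'(r_*)=0$. Then the solution of Lemma \ref{cap} defines a smooth invariant soliton on $\Spin(n+1)\times\M$, where $\M$ corresponds to the second factor. Its torsion class is $[H_{\rm bi}]+[H_0]$ and its energy is $\lambda_0+\ep$.
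\end{lemma}
\begin{proof}
System \eqref{S} is invariant under $(r,\xi)\mapsto(2r_*-r,-\xi)$ and under a change of sign of each $s_i$. So the solution extends to $(0,2r_*)$. About $r_*$, the function $s_1$ is odd, $s_2$ is even or odd, and $f$ is even.

Choose a diffeomorphism $\bar\theta:[0,2r_*]\to[0,\pi]$ which agrees with $\theta_1$ near the endpoints, and use $\Phi(\bar\theta(r),\cdot)$ to embed $(0,2r_*)\times\M_n$ in $\Spin(n+1)$. Near $r=0$, the function $\theta_1$ is the $g_{\rm bi}$-distance from $\Spin(n)$, so $\theta_1^2$ is smooth. The even functions $w_2$ and $f$ are analytic in $\theta_1^2$, and $dr^2-d\theta_1^2=h(\theta_1^2)\,(d(\theta_1^2))^2$ for some analytic $h$. By \eqref{bi}, the triple $(g,H,f)$ extends smoothly. The same holds at the other end. Moreover,
\[
H-H_{\rm bi}-H_0=d\big((w_1-\cos\bar\theta)\la e\wedge\tilde e\ra_1+w_2\la e\wedge\tilde e\ra_2\big),
\]
where the subscripts indicate the factor, and the primitive is globally smooth. The energy is given by \eqref{lam} and \eqref{en}.
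\end{proof}

\subsection{The solitons on the spin groups}
Consider \eqref{S} with one factor, for arbitrary $q\geq2$ and $c>0$, and let $\ep>0$. Write
\begin{equation}\label{polar}
-\sqrt c\,\sinh s=R\cos\f,\qquad s'=R\sin\f,\qquad R>0.
\end{equation}
The first equation in \eqref{S} gives
\begin{equation}\label{phase}
\f'=\sqrt c\,\cosh s-\xi\sin\f\cos\f .
\end{equation}
In particular, $\f$ crosses the multiples of $\pi/2$ only upwards. By \eqref{eps} we may set $\xi=\sqrt\ep\cot\psi$ and $R=\sqrt{\ep/q}\,/\sin\psi$, with $\psi\in(0,\pi)$. Then $\psi'=\sqrt\ep\sin^2\f$. In the time $d\tau=\sqrt\ep\,dr/\sin\psi$, the system is equivalent to
\begin{equation}\label{P}
\dot\psi=\sin\psi\sin^2\f,\qquad\dot\f=\sqrt{m\sin^2\psi+\tfrac1q\cos^2\f}-\cos\psi\sin\f\cos\f,\qquad m\coloneqq\frac c\ep .
\end{equation}
Let $\f_0=\arcsin(q^{-1/2})$. The point $(0,\f_0)$ is a saddle, with eigenvalues $1/q$ and $-\cos^2\f_0$. We denote by $S_\ep$ the solution of \eqref{S} given by the branch of its unstable manifold in $\{\psi>0\}$.

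Wherever $\dot\psi$ vanishes in $0<\psi<\pi$ we have $\dot\f>0$. So $\psi$ increases strictly along $S_\ep$ and cannot converge to a value in $(0,\pi)$. Thus the branch is the graph of a continuous positive function $\f(\psi)$, and we put $\f_*(\ep)\coloneqq\f(\pi/2)$.

\begin{proposition}\label{mono}
The function $\f_*$ is continuous and strictly decreasing. It equals $\pi/2$ at $\ep=qc/(q-1)$, and
\[
\f_*(\ep)=\pi\sqrt{c/\ep}+O(|\log\ep|)\qquad\text{as }\ep\to0.
\]
\end{proposition}
\begin{proof}
Continuity follows from that of the unstable manifold and from the strict monotonicity of $\psi$. Near the saddle, \eqref{P} gives $\f=\f_0+\gamma\psi^2+O(\psi^3)$, where
\[
\Big(\frac2q+\cos^2\f_0\Big)\gamma=\frac{m\sqrt q}{2\cos\f_0}+\frac12\sin\f_0\cos\f_0 .
\]
So if $m_1<m_2$, the corresponding graphs satisfy $\f_1<\f_2$ for small $\psi$. Suppose that they first meet at $(\bar\psi,\bar\f)$. There the two vector fields have the same $\dot\psi$, while $\dot\f_1<\dot\f_2$. If $\sin\bar\f\neq0$, comparing slopes gives $\f_2<\f_1$ just before $\bar\psi$. If $\sin\bar\f=0$, then $\dot\f_k>0$ and
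\[
\f_k(\psi)-\bar\f=-\big(3\dot\f_k(\bar\psi-\psi)/\sin\bar\psi\big)^{1/3}(1+o(1))\qquad\text{as }\psi\uparrow\bar\psi,
\]
with the same conclusion. This contradiction proves monotonicity.

For $v_0^2=c/(q-1)$, the functions $\theta=v_0r$ and $\xi=qv_0\cot\theta$ solve \eqref{S} with $\ep=qv_0^2$. This solution issues from the saddle and has $s'>0$, and $s$ and $\xi$ vanish at the same point. Hence $\f_*=\pi/2$ for it.

Finally, fix $\hat\f\in(\f_0,\pi/2)$. There is $\delta>0$ such that $\dot\f<0$ whenever $\f=\hat\f$, $m\geq1$ and $\psi\leq\delta m^{-1/2}$. So $0<\f<\hat\f$ at $\psi=\delta m^{-1/2}$. By \eqref{P},
\[
\sin^2\f\,d\f=\big(\sqrt m+O(1/\psi)\big)d\psi
\]
uniformly in $m$. Integrating from $\delta m^{-1/2}$ to $\pi/2$ gives $\frac12\f_*=\frac\pi2\sqrt m+O(\log m)$.
\end{proof}

We can now prove the existence statement in part \ref{M1}). Let $q=n-1$ and $c=n-2>0$. The solution of Lemma \ref{cap} satisfies $\psi\to0$ and $\tan\f\to c^{-1/2}=\tan\f_0$ as $r\to0$, so it is $S_\ep$. By Proposition \ref{mono}, for each odd $j\geq 1$ there is exactly one $\ep_j$ with $\f_*(\ep_j)=j\pi/2$, and
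\[
q=\ep_1>\ep_3>\ep_5>\cdots\longrightarrow0 .
\]
These are exactly the values of $\ep>0$ for which $s(r_*)=0$. Lemma \ref{close} provides solitons on $\Spin(n+1)$ in the class $[H_{\rm bi}]$, with energy $\lambda_0+\ep_j$. For $j=1$ we have $\theta=r$, so we get $(g_{\rm bi},H_{\rm bi})$ by \eqref{bi}. Its energy is $\frac16|H_{\rm bi}|^2=\frac16(n-1)n(n+1)$, whence $\lambda_0=\Lambda_n$. For $j>1$, equation \eqref{en} gives $\Delta f-|df|^2=\ep_j-q\neq0$ at $r=0$, so $f$ is not constant.

\subsection{The classification of invariant solitons}
Let $\mathcal P_\pm$ be the space of vector fields $Z$ with $\nabla^gZ^\flat=\pm\frac12\imath_ZH$. These are the parallel fields of the Bismut connection of $(g,\pm H)$, and they satisfy $dZ^\flat=\pm\imath_ZH$. The next lemma is the geometric counterpart of a familiar fact in conformal field theory, namely the splitting of a conserved current into a left-moving and a right-moving part.

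\begin{lemma}\label{split}
Let a connected semisimple group act on a compact soliton, preserving $(g,H)$. Then every field $\widehat X$ belongs to $\mathcal P_++\mathcal P_-$.
\end{lemma}
\begin{proof}
All integrals are taken with respect to $e^{-f}dV_g$, and $\delta_f$ is the corresponding adjoint of $d$. If $\gamma$ is a $1$-form with $\delta_f\gamma=0$, the weighted Bochner formula and \eqref{sol} give $\int(|\nabla^g\gamma|^2+\frac14|\imath_\gamma H|^2)=\frac12\int|d\gamma|^2$. Hence
\begin{equation}\label{Boch}
\int\big|\nabla^g\gamma\mp\tfrac12\imath_\gamma H\big|^2=\tfrac12\int g(d\gamma,d\gamma\mp\imath_\gamma H).
\end{equation}
Let $\alpha=\widehat X^\flat$. The group preserves $f$, so $\delta_f\alpha=0$. Since $X$ is a sum of brackets and $\imath_{[\widehat Y,\widehat Z]}H=d\imath_{\widehat Y}\imath_{\widehat Z}H$, we can write $\imath_\alpha H=d\beta$ with $\delta_f\beta=0$. As $\nabla^g\alpha=\frac12d\alpha$, the Bochner formula gives $\int|d\alpha|^2=\int|d\beta|^2$. From $\int g(H,d(\alpha\wedge\beta))=0$ we get
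\[
\int g(d\alpha,\imath_\beta H)=\int g(d\beta,\imath_\alpha H)=\int|d\beta|^2 .
\]
Now add \eqref{Boch} for $\gamma=\frac12(\alpha+\beta)$ with the upper sign and for $\gamma=\frac12(\alpha-\beta)$ with the lower sign. The right-hand sides sum to $\frac14\int g(d\alpha,d\alpha-\imath_\beta H)=0$. Thus $\frac12(\alpha\pm\beta)^\sharp\in\mathcal P_\pm$.
\end{proof}

Let $n\geq5$, so that $\fg=\mathfrak{so}(n)$ is simple, and let $(g,H,f)$ be an invariant soliton on $\Spin(n+1)$. A field in $\mathcal P_+\cap\mathcal P_-$ is $\nabla^g$-parallel, hence zero because $b_1=0$. So Lemma \ref{split} defines equivariant linear maps $\fg\oplus\fg\to\mathcal P_\pm$, whose kernels are ideals. Neither map is injective, since
\[
\dim\mathcal P_\pm\leq\dim\Spin(n+1)<2\dim\fg,
\]
and the two kernels meet trivially. After changing the sign of $H$ if necessary, the fields of $\fg\oplus0$ therefore lie in $\mathcal P_+$ and those of $0\oplus\fg$ lie in $\mathcal P_-$.

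The group $\K_{\rm diag}$ fixes no non-zero vector tangent to $\M_n$. Hence the curve $\exp(t\zeta)$, $0\leq t\leq\pi$, is a normal geodesic of $g$ after reparametrization by arc length $r\in[0,T]$. Parallel fields have constant inner products, so on each ideal the form $g(\widehat X,\widehat Y)$ is a constant multiple of $\la\cdot,\cdot\ra$. The two multiples agree because the fields of $\fk_{\rm diag}$ vanish along the geodesic. We rescale them to be $1$.

Along the geodesic, write the inner product of the fields of $(X,0)$ and $(0,Y)$ as $-\la X,D_rY\ra$. The map $D_r$ is $\K$-equivariant. Both $D_r$ and its transpose are the identity on $\fk$, again because the fields of $\fk_{\rm diag}$ vanish. So $D_r$ preserves $\fq=\R^{n-1}$, and by Schur's lemma it acts there as a scalar $w(r)$. Thus $g=dr^2+g_w$ with $|w|<1$ on $(0,T)$, and $H=H_w$ by Lemma \ref{Hdet}. The isotropy algebras at the endpoints force $w(0)=1$ and $w(T)=-1$.

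For a unit vector $v\in\fq$, the field of $(v,v)$ has length $2\sin(\theta/2)$. It vanishes at $r=0$, where its covariant derivative along the geodesic has length one, as the slice representation is the standard one. Hence $\theta'(0)=1$, and similarly $\theta'(T)=1$. Since $f$ is smooth, $\xi$ runs from $+\infty$ to $-\infty$. Evaluating \eqref{eps} at its zero gives $\ep>0$.

Both $s(r)$ and $-s(T-r)$ issue from the saddle of \eqref{P}, so they coincide with $S_\ep$. It follows that $T=2r_*$ and $s(r_*)=0$, that is, $\ep=\ep_j$ for some odd $j$. This completes the proof of part \ref{M1}).

\subsection{The solitons on $S^3\times\M$}
We take $n=2$ in the first factor, so that $q_1=1$ and $c_1=0$, and we take $(\G,\K)$ as the second factor. We write $t=s_1$ and omit the index $2$. Since $H_0=\frac1{4c}\overline H$, all the classes in part \ref{M2}) are obtained by varying $c>0$, scaling, changing the sign of $H$ and reversing the orientation of $S^3$.

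Consider the solution of Lemma \ref{cap} with $b>0$, and normalize $W'(0)=1$. Put $X=\sqrt c\sinh s$ and $E=\xi^2+\ep=t'^2+q(s'^2+X^2)$. From \eqref{S} we get
\begin{equation}\label{W}
t'=1/W,\qquad t=\log(r/2)+o(1)\ \text{ as }r\to0,\qquad W''=(qX^2-\ep)W .
\end{equation}
Define the phase $\f$ of $s$ by \eqref{polar}, with $\f(0)=0$. It still satisfies \eqref{phase}. We must arrange that $t(r_*)=0$ and $\f(r_*)\in\frac\pi2\mathbb Z$. The main point is to control $t(r_*)$ uniformly as $\ep\to0$.

\begin{lemma}\label{est}
Let $v_0^2=c/(q-1)$, $0<\ep<qv_0^2$ and $u=t'/\sqrt E\in(0,1)$. On $(0,r_*]$ we have $|\theta'|<v_0$, the function $u$ is non-increasing, and
\[
\int_0^{r_*}(1-u^2)\,t'\,dr\leq8q+7 .
\]
\end{lemma}
\begin{proof}
The function $v=\theta'$ vanishes at $r=0$ and satisfies $v'=(c+v^2)\cot\theta-\xi v$. At a first point where $|v|=v_0$, we would have $c+v^2=qv_0^2$, and \eqref{eps} would give
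\[
\xi^2\geq q^2v_0^2\cot^2\theta+qv_0^2-\ep>q^2v_0^2\cot^2\theta .
\]
Then $vv'<0$, which is impossible. So $|v|<v_0$. Since $s'=v\cosh s$ and $v_0^2\le c$, it follows that
\begin{equation}\label{vs}
v^2\leq s'^2\leq v^2+X^2 .
\end{equation}
Next, $u'=-u\,\xi\,qX^2/E\leq0$. The function $V=t's'\tanh s/E=u^2Ws'\tanh s$ satisfies $|V|\leq u$ and
\[
V'=\frac{t'}E(v^2-X^2)+\frac{2u'}uV .
\]
Let $d\kappa=q\,t'\,dr/E$. As $u$ is monotone, we obtain $|\int_J(v^2-X^2)\,d\kappa|\leq4q$ for every interval $J\subset(0,r_*]$.

The integral in the statement equals $\int(s'^2+X^2)\,d\kappa$. On the interval where $\xi\geq\sqrt\ep$ we have
\[
\int X^2d\kappa=\int(-u')\frac{\sqrt E}\xi\,dr\leq\sqrt2 ,
\]
so by \eqref{vs} this interval contributes at most $3\sqrt2+4q$. On the interval where $0\leq\xi\leq\sqrt\ep$ we have
\[
\int s'^2d\kappa\leq\int\frac{-\xi'}{\sqrt\ep}\,dr\leq1 ,
\]
so by \eqref{vs} it contributes at most $2+4q$.
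\end{proof}

\begin{lemma}\label{sides}
There are $0<b_0<b_1$ and $\bar\ep>0$ such that, for all $\ep\in(0,\bar\ep]$, we have $t(r_*)>0$ if $b=b_0$ and $t(r_*)<0$ if $b=b_1$. Moreover, $\f(r_*)\to\infty$ as $\ep\to0$, uniformly for $b\in[b_0,b_1]$.
\end{lemma}
\begin{proof}
For $b=\ep=0$ we have $s=0$, $\xi=1/r$ and $t=\log(r/2)$. So $\xi(4)>0$ and $t(4)>0$ for all small $b$ and $\ep$, and then $t(r_*)>0$.

Now let $b$ be large and $\ep<qv_0^2$. Then $\theta(0)$ and $r_1\coloneqq\theta(0)/v_0$ are small. For $r\leq\min(r_1,r_*)$, Lemma \ref{est} gives $\theta\leq2\theta(0)$. Since $qc/(2\theta(0))^2\geq1/(2r_1^2)$, we have
\[
W''/W=qc\cot^2\theta-\ep\geq1/(4r_1^2)
\]
there, provided $b$ is large enough. Hence $r_*>r_1$, $W\geq r$ on $[0,r_1]$, and $W'(r_1)\geq9/8$. By \eqref{W} we get $t(r_1)\leq\log(r_1/2)$ and $u(r_1)\leq1/W'(r_1)\leq8/9$. So $1-u^2>1/5$ on $[r_1,r_*]$, and Lemma \ref{est} yields
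\[
t(r_*)\leq\log(r_1/2)+5(8q+7).
\]
This bound does not depend on $\ep$, and it is negative for large $b$.

For $\ep=0$ and $b>0$ we have $\xi\downarrow0$ by Lemma \ref{cap}, so $\f\to\infty$ by \eqref{phase}. The last claim follows from continuous dependence and the compactness of $[b_0,b_1]$, because $\f$ never returns below a multiple of $\pi/2$.
\end{proof}

The Poincar\'e--Miranda theorem states that two continuous functions on a rectangle have a common zero if the first has opposite signs on the two vertical sides and the second has opposite signs on the two horizontal sides. Let $j$ be an integer such that $\f(r_*)<j\pi/2$ on $[b_0,b_1]\times\{\bar\ep\}$. By Lemma \ref{sides}, the theorem applies to $t(r_*)$ and $\f(r_*)-j\pi/2$ on $[b_0,b_1]\times[\delta,\bar\ep]$ for small $\delta>0$. By Lemma \ref{close}, a common zero $(b,\ep_j)$ gives a soliton on $S^3\times\M$ in the class $[H_{\rm bi}]+[H_0]$, with energy $\lambda_0+\ep_j$. As $\f(r_*)$ is bounded on compact sets of parameters, the positive numbers $\ep_j$ tend to zero. This proves part \ref{M2}).

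\subsection{Sequences with bounded diameter}
Now let both factors be $(\Spin(n),\Spin(n-1))$, with $q=n-1\in\{2,3,4\}$ and $c=q-1$. On the diagonal $s_1=s_2$, system \eqref{S} reduces to the system with one factor and with $q$ replaced by $2q$. In this subsection $S_\ep$ refers to that system. By Proposition \ref{mono}, we can fix $0<\ep_-<\ep_+$ close to $2qc/(2q-1)$ such that $S_{\ep_-}$ and $S_{\ep_+}$ have opposite signs at the zero of $\xi$.

\begin{lemma}\label{cone}
Consider the solution of Lemma \ref{cap} and let $b\to\infty$. Uniformly for $\ep\in[\ep_-,\ep_+]$, the values of $s_i$ and $s_i'$ at $r_*$ converge to those of $S_\ep$ at the zero of $\xi$, the number $r_*$ stays bounded, and the number of zeros of $x\coloneqq s_1-s_2$ in $(0,r_*)$ tends to infinity.
\end{lemma}
\begin{proof}
Let $\ell=e^{-b}$. The rescaled functions $s_i(\ell r)+b$ and $\ell\xi(\ell r)$, which we denote by the same letters for the moment, satisfy
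\[
s_i''+\xi s_i'=\tfrac c4\big(e^{-2s_i}-\ell^4e^{2s_i}\big),\qquad
\xi^2=q\sum_i\Big(s_i'^2+\tfrac c4\big(e^{-s_i}-\ell^2e^{s_i}\big)^2\Big)-\ell^2\ep,
\]
with $s_2(0)=0$. In the singular initial value problem of Lemma \ref{cap}, the parameter $\ell$ enters analytically, and only in terms which vanish at $z=0$. So the rescaled solutions converge, on compact subsets of $(0,\infty)$, to the solution with $\ell=0$. The latter exists for all $r>0$, since $\xi$ is positive, decreasing and bounds the $s_i'$.

For $\ell=0$ put $h=s_1+s_2$. The function $qh'-\xi$ is bounded near $r=0$ and satisfies $(W(qh'-\xi))'=0$, so $\xi=qh'$. Since $\xi'\geq-\xi^2$, we get $h\to\infty$. Taking $h$ as the independent variable, we find
\[
c\,e^{-h}\cosh x=h'^2\,(2q-1-x_h^2),\qquad x_{hh}=-\tfrac12(2q-1-x_h^2)(x_h+\tanh x).
\]
The function $\log\cosh x-\log(2q-1-x_h^2)$ is proper on the strip $x_h^2<2q-1$, and its derivative is $-x_h^2$. By LaSalle's principle, $(x,x_h)\to(0,0)$. The linearized equation is $x_{hh}+(q-\frac12)(x_h+x)=0$, and its characteristic roots are non-real because $q\leq4$. So $x$ has infinitely many simple zeros, which proves the last claim.

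We return to the original variables and set $y=e^{s_1+s_2}$, $p_i=\sqrt y\,s_i'$ and $d\tau=dr/\sqrt y$. Where $\xi>0$, system \eqref{S} becomes
\[
\begin{gathered}
\dot x=p_1-p_2,\qquad\dot y=(p_1+p_2)y,\qquad
\dot p_{1,2}=p_{1,2}\Big(\frac{p_1+p_2}2-Z\Big)+\frac c4\big(e^{\mp x}-y^2e^{\pm x}\big),\\
Z=\Big(q(p_1^2+p_2^2)+\tfrac12qc\,(1+y^2)\cosh x-(qc+\ep)y\Big)^{1/2}.
\end{gathered}
\]
It has an equilibrium $P$ at $x=y=0$ and $p_1=p_2=p$, where $p=\frac12\sqrt{c/(2q-1)}$. The eigenvalue transverse to $\{y=0\}$ is $2p$. The others are $-(2q-1)p$ and the roots of $z^2+(2q-1)pz+c/2$. So $P$ is hyperbolic, and its local stable manifold is open in $\{y=0\}$. By symmetry, its one-dimensional unstable manifold lies in the diagonal. Along the branch with $y>0$ we have $\xi\to\infty$ and $\tan\f\to2p/\sqrt c=(2q-1)^{-1/2}$ as $\tau\to-\infty$. Hence this branch is $S_\ep$.

The rescaling leaves $x$ and $p_i$ unchanged, while the original $y$ is $\ell^2$ times the rescaled one. By the first part of the proof, for large $b$ the solution therefore enters any given neighbourhood of $P$ at some $r=O(\ell)$, with $y>0$. It then stays near $P$ until $y$ reaches a small fixed value $y_0$, and by hyperbolicity the exit point converges to the point of $S_\ep$ with $y=y_0$. During this passage $y$ grows exponentially in $\tau$, so the elapsed length $\int\sqrt y\,d\tau$ is bounded. The remaining claims follow from continuous dependence on initial data.
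\end{proof}

The vector $(-x,x')$ never vanishes, since the diagonal is invariant. Let $\chi$ be its argument, with $\chi\in(0,\pi/2)$ for small $r$. At the zeros of $x$ we have $\chi'=1$. So Lemma \ref{cone} gives $\chi(r_*)\to\infty$ as $b\to\infty$, uniformly in $\ep$. It also gives $b_0$ such that, for all $b\geq b_0$, the signs of $(s_1+s_2)(r_*)$ at $\ep=\ep_\pm$ are those of $S_{\ep_\pm}$ at the zero of $\xi$.

For every large odd $j$, apply the Poincar\'e--Miranda theorem to $\chi(r_*)-j\pi/2$ and $(s_1+s_2)(r_*)$ on a long rectangle $[b_0,b']\times[\ep_-,\ep_+]$. We obtain parameters $(b_j,\ep_j)$ with $s_1(r_*)=s_2(r_*)=0$, and necessarily $b_j\to\infty$. By Lemma \ref{close}, they define solitons on $\Spin(n+1)\times\M_n$ in one torsion class, with energies $2\Lambda_n+\ep_j$.

Their diameters and volumes are bounded above, because $r_*$ is bounded and $g_w\leq2g_0$. They are bounded below by the convergence near $r_*$. Finally, consider the plane spanned by $\partial_r$ and a vector in the summand $\fq_+$ of the second factor. Its sectional curvature is $-L_+'-L_+^2$, and as $r\to0$ this tends to
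\[
-\frac{1+w_2(0)}2\,s_2''(0)=-\frac{c\,(1+\tanh b_j)\sinh b_j\cosh b_j}{2(q+1)},
\]
which is unbounded in $j$. This proves part \ref{M3}) and completes the proof of the Main Theorem.

\section{Remarks on the geometry of the solitons}\label{Rem}
We first prove Proposition \ref{Geo}. The expansion of the energy follows from Proposition \ref{mono} and the equation $\f_*(\ep_j)=j\pi/2$. Since $\psi'\leq\sqrt{\ep_j}$, the distance $2r_*$ between the singular orbits is at least $\pi/\sqrt{\ep_j}$, so the diameters diverge.

By Lemma \ref{cap}, on every bounded range of $r$ the solitons converge smoothly to the solution with $\ep=0$. This solution is defined for all $r>0$, so it gives a complete soliton on the open tube $\Spin(n)\times\R^n$ around the singular orbit. Along it $\xi\to0$, and then $s,s'\to0$ by \eqref{eps}. Hence it is asymptotic to $(\R\times\M_n,dr^2+g_0,H_0)$. At $r_*$ we have $s=\xi=0$ and $s'^2=\ep_j/q\to0$, which gives the convergence to the cylinder. For $1\leq r\leq r_*$, the inequality $0\leq\xi\leq\xi(1)$ and \eqref{eps} bound $s$ and $s'$ independently of $j$. Then \eqref{S} bounds $s''$, and so the curvatures are uniformly bounded. This proves Proposition \ref{Geo}.

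\smallskip

We now prove the Corollary. The argument is the Kaluza--Klein description of solitons with Bismut parallel fields, compare \cite{BH,KS}. The first factor $\G=\SU(2)$ acts freely on $P=\Spin(4)$, and makes it a principal bundle $\pi:P\to S^3$. For each soliton $(g_j,H_j,f_j)$, the fundamental fields are $\nabla$-parallel by Lemma \ref{Hdet}. Let $\omega$ be the principal connection orthogonal to the fibres, with curvature $\Omega$. Then
\begin{equation}\label{KK}
g_j=\pi^*\check g+|\omega|^2,\qquad H_j=\pi^*\check H+\la\omega\wedge\Omega\ra-\tfrac16\{\omega,\omega,\omega\}
\end{equation}
for a metric $\check g$ and a $3$-form $\check H$ on $S^3$. Embed $\G$ in $\A$ and extend $\la\cdot,\cdot\ra$ to an invariant inner product on $\mathfrak a$. The connection $\omega$ extends to $P_\A=P\times_\G\A\supset P$, and \eqref{KK} defines a metric and a closed $3$-form there. The potential $f_j$ is pulled back from $S^3$.

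The Bismut connection of $P_\A$ makes the fundamental fields parallel. On the horizontal bundle $\pi^*TS^3$ it equals $\pi^*\check\nabla+\la\omega,\Omega\ra$, where $\check\nabla$ is the Bismut connection of $(\check g,\check H)$ and $\Omega$ is viewed as an $\mathfrak a$-valued skew endomorphism. Consider $(\Ric^\nabla+\nabla df_j)(U,Y)$ at a point of $P$. It vanishes if $Y$ is vertical, and otherwise only horizontal directions enter the trace defining $\Ric^\nabla$. If $U$ is tangent to $P$, it therefore agrees with the same expression on $P$, which is zero. If $U=\widehat u$ with $u\perp\fg$, it depends linearly on $\la u,\Omega\ra$ and on its horizontal derivatives. These vanish because $\Omega$ is $\fg$-valued along $P$. By $\A$-invariance, we obtain a soliton on $P_\A$.

Principal $\SU(2)$-bundles over $S^3$ are trivial, so $P_\A\cong\A\times\SU(2)$. The torsion class is determined by its restrictions to a fibre and to $P$, and thus does not depend on $j$. By \eqref{lam} and \eqref{KK}, the energy differs from $\lambda(g_j,H_j)$ by a constant independent of $j$. The Corollary follows.

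\end{document}
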